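\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notationassumption}[theorem]{Notation and Assumptions}
\numberwithin{equation}{section}

\begin{document}

\title{Rings of Integers of Non-Big Fields with No Diophantine Model of $\Z$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazur, Rubin and Shlapentokh proved that $\Z$ is first-order definable in the ring of integers of every non-big algebraic extension of $\Q$. We show that the existential version of their theorem is false: there are non-big fields whose rings of integers have neither a Diophantine definition nor a Diophantine model of $\Z$. These fields can have the Northcott property, finite local degrees at all primes, and an arbitrarily small proportion of non-real embeddings.
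\end{abstract}
\maketitle

\section{Introduction}

Hilbert's Tenth Problem (HTP) for a ring $R$ asks for an algorithm that decides which polynomial equations can be solved in $R$. By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}, no such algorithm exists for $R=\Z$. The two standard ways of carrying this result to another ring rest on the following notions.

\begin{definition}
A set $D\subset R^m$ is \emph{Diophantine} over $R$ if it is the projection of the set of solutions in $R^{m+n}$ of a finite system of polynomial equations over $R$. We say that $\Z$ has a \emph{Diophantine definition} over $R\supset\Z$ if $\Z$ is such a set. A \emph{Diophantine model} of $\Z$ over $R$ is an injection $\Z\to R^m$ under which $\Z$ and the graphs of addition and multiplication have Diophantine images.
\end{definition}

A Diophantine definition is a special case of a Diophantine model, and either one makes HTP over $R$ undecidable. By the work of Koymans and Pagano \cite{KP}, and of Alp\"oge, Bhargava, Ho and Shnidman \cite{ABHS}, $\Z$ has a Diophantine definition over the ring of integers of every number field. A Diophantine definition over $\Q$ has recently been given by Bhargava and Burungale \cite{BB}.

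For the ring of integers $O_L$ of an infinite algebraic extension $L$ of $\Q$ the answer depends on $L$. Denef \cite{Den} and Shlapentokh \cite{Sh} obtained Diophantine definitions from elliptic curves that keep their rank in $L$. Their results were extended in \cite{MRS1} as follows.

\begin{theorem}
Let $L$ be a totally real field or a quadratic extension of one, and let $K\subset L$ be a number field. If some abelian variety $A$ over $K$ has $A(K)$ infinite and $A(L)/A(K)$ torsion, then $O_K$ is Diophantine over $O_L$.
\end{theorem}

At the other extreme, the ring of all algebraic integers satisfies Rumely's local-global principle \cite{Rum}, and its whole first-order theory is decidable \cite{vdD}.

Mazur, Rubin and Shlapentokh found that a simple condition on degrees rules out this second behavior. A field $L\subset\Qbar$ is \emph{big} if every positive integer divides the degree of some number field contained in $L$.

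\begin{theorem}[\cite{MRS2}; see also {\cite[Theorem 6.2]{MRS3}}]\label{thm:mrs}
There is a formula of the form $\forall\forall\exists\ldots\exists$ which defines $\Z$ in $O_L$ for every field $L\subset\Qbar$ that is not big.
\end{theorem}

This raises the question whether $\Z$ is also \emph{existentially} definable over $O_L$ for every non-big $L$, by a formula that may depend on $L$. A positive answer would extend the theorem of \cite{KP} and \cite{ABHS} to all the fields of Theorem \ref{thm:mrs}. One cannot look for a counterexample among rings satisfying Rumely's principle, because the proof of Theorem \ref{thm:mrs} is based on the failure of that principle for units.

In this paper we answer the question in the negative, and we exclude Diophantine models as well. To our knowledge these are the first non-big fields over whose integers $\Z$ is known not to be Diophantine. The obstruction in Theorem \ref{thm:mrs} concerns the existence of a \emph{first} integral point on a curve. We show that once a curve has one smooth integral point, it has further integral points whose degree is congruent to $1$ modulo any given integer, with splitting prescribed at finitely many places. Such points can be adjoined without making the field big.

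The resulting property of $L$ is an integral form of Pop's notion of a large field \cite{Pop}, and several of our arguments have models in that theory. Colliot-Th\'el\`ene \cite{CT} observed that fields with pro-$q$ absolute Galois group are large. Fehm \cite{Fe1} proved that a perfect large field has no infinite Diophantine subset inside a proper subfield. Largeness alone says nothing of this kind about $O_L$ (see Section \ref{sec:examples}). The idea of obstructing Diophantine models through the topology of Diophantine sets is due to Cornelissen and Zahidi \cite{CZ}. Towers combining the Northcott property with many rational points appear in \cite{Fe2}, and generic algebraic fields were studied in \cite{EMSW} and \cite{DF}.

We do not determine whether HTP is decidable over our rings. We prove that undecidability cannot be obtained there from a Diophantine definition or a Diophantine model.

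\section{Preliminary Results, Definitions and the Statement of the Main Theorems.}

We first fix the terminology.

\begin{notationassumption}
The following conventions hold throughout the paper.
\begin{itemize}
\item All fields denoted by $F$, $K$, $L$ or $M$ are subfields of $\Qbar$. The fields $F$, $K$ and $M$ are number fields.
\item As in \cite{Sh}, the \emph{degree index} $i_L(q)$ of a rational prime $q$ is the supremum of $\ord_q[M:\Q]$ over the number fields $M\subset L$. Thus $L$ is non-big exactly when some $i_L(q)$ is finite.
\item A place of $F$ \emph{splits completely} in $L\supset F$ if it does so in every finite subextension. For a real place this means that all places above it are real.
\item $L$ has the \emph{Northcott property} if it has only finitely many elements of absolute logarithmic Weil height below any given bound.
\item A \emph{pointed curve} over $L$ is a pair $(C,P)$, where $C$ is a closed, reduced, geometrically irreducible curve over $L$ in some $\A^n$, and $P\in C(L)$ is a smooth point.
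\item A point of $\A^n(\Qbar)$ is \emph{integral} if its coordinates are algebraic integers.
\end{itemize}
\end{notationassumption}

We will use the following case of Moret-Bailly's theorem \cite[Th\'eor\`eme 1.3]{MB}. It gives no control over the degree of the point that it produces.

\begin{proposition}\label{prop:mb}
Let $T$ be a finite set of places of $F$ that omits at least one archimedean place. Let $O\subset F$ be the ring of elements integral at all finite places outside $T$. Let $\mathcal Y$ be an irreducible separated scheme of finite type over $O$, surjecting onto $\operatorname{Spec}O$, with geometrically irreducible generic fiber. For each $v\in T$ let $\Omega_v$ be a non-empty open set of smooth points of $\mathcal Y(F_v)$. Then $\mathcal Y$ has a point $Q$ over the integral closure of $O$ in a finite extension of $F$ such that every $v\in T$ splits completely in $F(Q)$, and every $F$-embedding $F(Q)\to F_v$ takes $Q$ into $\Omega_v$.
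\end{proposition}

The property that we are after is the following.

\begin{definition}\label{def:il}
A field $L$ is \emph{integrally large} if for every pointed curve $(C,P)$ over $L$, with $C\subset\A^n$, the set $C(L)\cap(P+O_L^n)$ is infinite.
\end{definition}

We can now state the main results.

\subsection*{Main Theorem A}
Let $K$ be a number field that is not totally real, let $T$ be a finite set of primes of $K$, and let $N\geq1$. Then $K$ has an integrally large algebraic extension $L$ with the following properties.
\begin{enumerate}
\item Every rational prime has finite degree index with respect to $L$, and every finite subextension of $L/K$ has degree prime to $N$.
\item The real places of $K$ and the primes in $T$ split completely in $L$. For each rational prime $p$, the local degrees of $L$ above $p$ are bounded.
\item $L$ has the Northcott property.
\item $\Z$ is first-order definable in $O_L$, but has no Diophantine definition and no Diophantine model over $O_L$, or over any ring between $O_L$ and $L$.
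\end{enumerate}
(See Theorem \ref{thm:tower}.)

\subsection*{Main Theorem B}
Let $L$ be an algebraic extension of an integrally large field, and let $R$ be a ring with $O_L\subset R\subset L$.
\begin{enumerate}
\item Every infinite Diophantine subset of $R$ generates the field $L$.
\item In any Diophantine family of subsets of $R^m$, the finite members have bounded size.
\item A Diophantine subset of $R^m$ has only finitely many isolated points in each non-archimedean topology of $L$.
\item $\Z$ has no Diophantine model over $R$.
\end{enumerate}
(See Proposition \ref{prop:up} and Theorem \ref{thm:nomodel}.)

\subsection*{Main Theorem C}
Let $q$ be a rational prime. Every field $L_0$ with $i_{L_0}(q)<\infty$ is contained in an integrally large field with the same degree index at $q$. Among the fields $L$ with $i_L(q)=0$, the integrally large ones form a comeager set. (See Theorems \ref{thm:sylow} and \ref{thm:generic}.)

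\subsection*{Main Theorem D}
Let $K$, $T$ and $N$ be as in Main Theorem A. Let $p(t,\bar y)$ be a polynomial over $O_K$ such that $p(t,\bar y)=0$ is solvable in $O_K$ for infinitely many $t\in O_K$. Then the equation has a solution with $t\notin K$ in the ring of integers of an extension $M/K$ such that $[M:K]\equiv1 \pmod N$ and the real places of $K$ and the primes in $T$ split completely in $M$. (See Corollary \ref{cor:uniform}.)

\section{Functions with Integral Fibers.}

Our new points will be fibers of a function on the curve. The lemma of this section says that these fibers are integral when the poles of the function are.

\begin{lemma}\label{le:fiber}
Let $X$ be a smooth projective geometrically irreducible curve over $F$, and let $x,f\in F(X)$ with $f$ non-constant. Assume that:
\begin{enumerate}
\item at every pole of $f$ in $X(\Qbar)$, the function $x$ is regular and its value is an algebraic integer;
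\item $f$ vanishes at every pole of $x$.
\end{enumerate}
Then there is a positive integer $c_0$ with the following property. If $c\in c_0O_F$ is non-zero and $Q\in X(\Qbar)$ satisfies $f(Q)=1/c$, then $x(Q)$ is an algebraic integer.
\end{lemma}

\begin{proof}
If $x$ is constant, the claim follows from (1). Otherwise put $e=[F(X):F(x)]$, and let
\[
Y^e+a_1(x)Y^{e-1}+\cdots+a_e(x)
\]
be the characteristic polynomial of $f$ over $F(x)$. Suppose that $f$ is regular at all points where $x$ takes a value $\xi\in\PP^1(\Qbar)$. Then the $a_j$ are regular at $\xi$, and the polynomial specializes there to the product of the factors $Y-f(Q)$ over the fiber $x^{-1}(\xi)$, counted with multiplicity.

By (2), every $a_j$ therefore vanishes at $\infty$. By (1), every pole of $a_j$ is an algebraic integer. Hence there are a monic non-constant $g\in\Z[x]$ and polynomials $b_j\in F[x]$ with $a_j=b_j/g$ and $\deg b_j<\deg g$. This gives the identity
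\begin{equation}\label{eq:charpoly}
g(x)f^e+b_1(x)f^{e-1}+\cdots+b_e(x)=0.
\end{equation}
Choose $c_0$ so that every $c_0b_j$ has coefficients in $O_F$.

Let $f(Q)=1/c$ with $c\in c_0O_F$. By (2), $x$ is regular at $Q$. Evaluating \eqref{eq:charpoly} at $Q$ and multiplying by $c^e$, we find that $x(Q)$ is a root of
\[
g+cb_1+c^2b_2+\cdots+c^eb_e.
\]
This is a monic polynomial over $O_F$.
\end{proof}

\section{Integral Points of Controlled Degree.}

In this section we add control of the degree to Proposition \ref{prop:mb}, for curves that already have a point.

\begin{notationassumption}\label{not:curve}
We use the following notation in this section.
\begin{itemize}
\item $(C,P)$ is a pointed curve over $F$, with $C\subset\A^n$ and coordinates $x_1,\ldots,x_n$.
\item $C^\circ$ is the smooth locus of $C$, and $X$ is its smooth projective model, of genus $g_X$.
\item $B$ is the reduced divisor $X\setminus C^\circ$. It contains all poles of the $x_i$.
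\item $T$ is a finite set of places of $F$ that omits at least one archimedean place.
\item A closed point of $C^\circ$ is \emph{$T$-split} if every place in $T$ splits completely in its residue field.
\end{itemize}
\end{notationassumption}

\begin{lemma}\label{le:many}
If $P$ is the origin, then $C^\circ$ has infinitely many closed points that are integral and $T$-split.
\end{lemma}

\begin{proof}
Enlarging $T$, we may assume that it contains a finite place. Let $Z$ be a finite set of closed points of $C$. We produce a point outside $Z$.

Let $O$ be as in Proposition \ref{prop:mb}, and let $\mathcal Y$ be the Zariski closure of $C$ in $\A^n_O$. It contains the zero section, so it surjects onto $\operatorname{Spec}O$. For $v\in T$ let $\Omega_v$ be the set of points of $C^\circ(F_v)$ that do not lie on $Z$ and, if $v$ is finite, have $v$-integral coordinates. This set is open. It is non-empty because every neighborhood of the smooth point $P$ in $C(F_v)$ is infinite.

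The point given by Proposition \ref{prop:mb} is $T$-split and lies in $C^\circ\setminus Z$. It is integral above the finite places outside $T$ by the choice of $\mathcal Y$, and above those in $T$ by the choice of the $\Omega_v$.
\end{proof}

\begin{proposition}\label{prop:key}
For every $N\geq1$ there is an integer $d>1$, with $d\equiv1\pmod N$, such that the following holds. For every finite extension $F'/F$ there is a point $Q\in C(\Qbar)$ satisfying these conditions:
\begin{enumerate}
\item $Q-P$ is integral;
\item $[F(Q):F]=d$, and $F(Q)$ is linearly disjoint from $F'$ over $F$;
\item every place in $T$ splits completely in $F(Q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
After a translation we may assume that $P$ is the origin. By Lemma \ref{le:many}, there are infinitely many integral $T$-split closed points of $C^\circ$, different from $P$, whose degrees lie in a single class modulo $N$. Take distinct points $E_1,\ldots,E_{kN}$ among them, with $k\geq1$, and put
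\[
E=P+E_1+\cdots+E_{kN},\qquad d=\deg E.
\]
Then $d>1$ and $d\equiv1\pmod N$. Take $k$ so large that $d-\deg B\geq2g_X$.

By Riemann--Roch, the linear system $|E-B|$ has no base points. Thus for each closed point of $E$, the functions in $H^0(X,\mathcal O(E-B))$ that are regular at that point form a proper subspace. As $F$ is infinite, we can choose $f$ outside all these subspaces. Then $f$ has polar divisor exactly $E$ and vanishes on $B$. The map
\[
h=1/f\colon X\longrightarrow\PP^1
\]
has degree $d$, and its fiber over $0$ is the reduced divisor $E$. For $c\in F$ with $c\neq0$, the fiber $h^{-1}(c)$ is contained in $C^\circ$. We impose three conditions on $c$.

First, the poles of $f$ are integral points, and $f$ vanishes at the poles of each $x_i$. Lemma \ref{le:fiber}, applied to $x_1,\ldots,x_n$, gives a positive integer $c_0$ such that all points of $h^{-1}(c)$ are integral whenever
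\begin{equation}\label{eq:c1}
c\in c_0O_F,\qquad c\neq0.
\end{equation}

Second, let $v\in T$. Over $F_v$ the divisor $E$ consists of $d$ distinct rational points, and $h$ is \'etale at each of them. By the inverse function theorem over $F_v$, there is $\varepsilon>0$ such that $h^{-1}(c)$ consists of $d$ distinct $F_v$-points, for every $v\in T$, whenever
\begin{equation}\label{eq:c2}
|c|_v<\varepsilon\quad\text{for all }v\in T.
\end{equation}

Third, apply Lemma \ref{le:hilbert} to $h$ and $F'$. It gives a finite set $S'$ of finite places, outside $T$ and prime to $c_0$, and a residue class $U_w$ modulo $w$ for each $w\in S'$. The fiber $h^{-1}(c)$ is reduced and irreducible over $F'$ whenever
\begin{equation}\label{eq:c3}
c\in U_w\quad\text{for all }w\in S'.
\end{equation}

Some archimedean place lies outside $T$. By strong approximation away from that place, there is $c\in c_0O_F$ satisfying \eqref{eq:c2} and \eqref{eq:c3}. It is non-zero because the fiber $E$ over $0$ is reducible. Any point $Q$ of $h^{-1}(c)$ now satisfies (1) by \eqref{eq:c1}, (2) by \eqref{eq:c3}, and (3) by \eqref{eq:c2}.
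\end{proof}

\section{Diophantine Sets over Integrally Large Fields.}

We now derive the logical consequences of Definition \ref{def:il}. It is convenient to treat all subrings at once.

\begin{notationassumption}
The following notation is in force in this section.
\begin{itemize}
\item $L$ is an integrally large field, and $R$ is a ring with $O_L\subset R\subset L$.
\item A set $U\subset L^k$ is \emph{congruence-open} if for each $P\in U$ there is a non-zero $c\in O_L$ with $P+cO_L^k\subset U$. In particular, $R^k$ is congruence-open.
\item For $D\subset L^r\times L^m$ and $b\in L^r$, we write $D_b=\{a\in L^m:(b,a)\in D\}$.
\end{itemize}
\end{notationassumption}

\begin{lemma}\label{le:move}
Let $Y\subset\A^k$ be a locally closed subscheme over $L$, smooth at a point $P\in Y(L)$. Let $x$ be a coordinate such that $dx$ is non-zero on the tangent space of $Y$ at $P$. Then for every non-zero $c\in O_L$, the function $x$ takes infinitely many values on $Y(L)\cap(P+cO_L^k)$.
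\end{lemma}

\begin{proof}
Choose a tangent vector at $P$, defined over $L$, on which $dx$ does not vanish. Cutting $Y$ by hyperplanes over $L$ through $P$, we obtain a subscheme that is smooth of dimension one at $P$ and tangent to this vector. Let $C$ be the closure in $\A^k$ of its reduced component through $P$.

The curve $C$ has a smooth $L$-point, so it is geometrically irreducible. All but finitely many of its points lie on $Y$. The function $x$ is non-constant on $C$, so it has finite fibers there. Now apply Definition \ref{def:il} to the pointed curve $(c^{-1}(C-P),0)$.
\end{proof}

\begin{proposition}\label{prop:up}
Every algebraic extension of $L$ is integrally large.
\end{proposition}

\begin{proof}
A pointed curve $(C,P)$ over an algebraic extension is defined over a finite extension $L'$ of $L$, say of degree $e$. Choose a basis of $L'/L$ consisting of algebraic integers, and use it to identify $(L')^n$ with $L^{ne}$. Then $C(L')$ is the set of $L$-points of the Weil restriction $Y\subset\A^{ne}$ of $C$, which is smooth of dimension $e$ at $P$. By Lemma \ref{le:move}, $Y(L)\cap(P+O_L^{ne})$ is infinite. By the choice of basis, this set lies in $C(L')\cap(P+O_{L'}^n)$.
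\end{proof}

The next proposition contains everything that we need about Diophantine sets.

\begin{proposition}\label{prop:structure}
Let $V\subset\A^r\times\A^m\times\A^n$ be a constructible set defined over $L$, and let $U\subset L^{r+m+n}$ be congruence-open. Let $D\subset L^r\times L^m$ be the projection of $V(L)\cap U$. Then there is an integer $\beta$ such that, for every $b\in L^r$, all but at most $\beta$ of the points $a\in D_b$ have the following property.
\begin{quote}
There is an index $i\leq m$ such that, for every $\alpha\in L$ and every non-zero $c\in O_L$, there are $a',a''\in D_b\cap(a+cO_L^m)$ with
\begin{equation}\label{eq:ratio}
a''_i\neq a_i,\qquad \alpha=\frac{a'_i-a_i}{a''_i-a_i}.
\end{equation}
\end{quote}
\end{proposition}

\begin{proof}
By Lemma \ref{le:strata}, $V$ is a finite union of locally closed $L$-varieties $V_j$ on which the projections induce smooth morphisms
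\[
V_j\longrightarrow W_j\longrightarrow Z_j.
\]
Here $W_j\subset\A^{r+m}$ and $Z_j\subset\A^r$ are locally closed, and $W_j\to Z_j$ has constant relative dimension $e_j$. If $e_j=0$, the fibers of $W_j\to Z_j$ are finite and of bounded size. Let $\beta$ be the sum of these bounds.

Fix $b$, and let $a\in D_b$ be a point that lies in no fiber $(W_j)_b$ with $e_j=0$. This excludes at most $\beta$ points. Choose $y\in L^n$ with $(b,a,y)\in V(L)\cap U$, and put $P=(a,y)$. Then $P$ lies on $Y=(V_j)_b$ for some $j$ with $e_j>0$.

The scheme $Y$ is smooth, and it maps smoothly to the smooth positive-dimensional subscheme $(W_j)_b$ of $\A^m$. Hence one of the coordinates $x_i$ of $\A^m$ has non-zero differential on the tangent space of $Y$ at $P$.

Let $\alpha$ and $c$ be given. Replacing $c$ by a non-zero multiple, we may assume that $\{b\}\times(P+cO_L^{m+n})\subset U$. Consider the subscheme $Y_\alpha\subset Y\times Y$ of pairs $(Q',Q'')$ satisfying
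\begin{equation}\label{eq:pair}
x_i(Q')-a_i=\alpha\bigl(x_i(Q'')-a_i\bigr).
\end{equation}
The differential of this equation at $(P,P)$ is non-zero, so $Y_\alpha$ is smooth there. Its tangent space consists of the pairs $(u',u'')$ with $dx_i(u')=\alpha\,dx_i(u'')$, and $dx_i(u'')$ is not identically zero on this space.

By Lemma \ref{le:move}, $Y_\alpha$ has an $L$-point $(Q',Q'')$ with $x_i(Q'')\neq a_i$ and with both $Q'$ and $Q''$ in $P+cO_L^{m+n}$. The points $(b,Q')$ and $(b,Q'')$ lie in $V(L)\cap U$. So the projections $a'$ and $a''$ of $Q'$ and $Q''$ to $\A^m$ lie in $D_b$, and \eqref{eq:pair} gives \eqref{eq:ratio}.
\end{proof}

\begin{theorem}\label{thm:nomodel}
The following statements hold over $R$.
\begin{enumerate}
\item Every infinite Diophantine subset of $R$ generates the field $L$.
\item If $D\subset R^r\times R^m$ is Diophantine, there is a bound, independent of $b$, on the size of the finite sets $D_b$.
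\item A Diophantine subset of $R^m$ has only finitely many isolated points in each non-archimedean topology of $L$.
\item $\Z$ has no Diophantine model, and in particular no Diophantine definition.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:structure} applies to Diophantine sets, with $U=R^{r+m+n}$.

For (1), take $r=0$ and $m=1$. An infinite set contains a point $a$ with the stated property, and \eqref{eq:ratio} expresses every $\alpha\in L$ rationally in elements of the set.

For (2), observe that if $D_b$ contains such a point, then it is infinite, because $\alpha$ takes infinitely many values. So a finite $D_b$ has at most $\beta$ elements.

For (3), let the topology lie above the rational prime $p$, and take $c=p^k$. The resulting points $a''\neq a$ tend to $a$ as $k$ grows. So there are at most $\beta$ isolated points.

For (4), let $\phi\colon\Z\to R^m$ be a Diophantine model. It takes Diophantine subsets of $\Z^2$ to Diophantine subsets of $R^{2m}$. By the four squares theorem, the set
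\[
D=\{(\phi(s),\phi(k)):0\leq k\leq s\}
\]
is therefore Diophantine over $R$. For $s\geq0$ the set $D_{\phi(s)}$ has exactly $s+1$ elements, which contradicts (2).
\end{proof}

\begin{remark}
Valuation rings of $L$, their complements, and all rings between $O_L$ and $L$ are congruence-open. Hence the proof of Theorem \ref{thm:nomodel} still applies if we allow inequations, and if we require any of the variables to be integral or non-integral at chosen primes. An existential definition of integrality would thus be of no help.
\end{remark}

\section{Integrally Large Fields That Are Not Big.}

We give three constructions. The first one is the most precise.

\begin{theorem}\label{thm:tower}
Let $K$ be a number field that is not totally real, let $T$ be a finite set of primes of $K$, and let $N\geq1$. There is a tower of number fields $K=F_1\subset F_2\subset\cdots$, with $[F_j:K]\equiv1\pmod N$ for all $j$, whose union $L$ is integrally large and has properties (1)--(4) of Main Theorem A.
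\end{theorem}

\begin{proof}
There are countably many pointed curves over $\Qbar$. List them as $(C_j,P_j)$, $j\geq1$, so that each one occurs infinitely often.

Suppose that $F_j$ has been constructed. If $(C_j,P_j)$ is not defined over $F_j$, replace it at this step by $(\A^1,0)$. Let $T_j$ consist of the following places of $F_j$: the real places, the places above $T$, and the places above the rational primes $p\leq j$. Since $K$ has a complex place, so does $F_j$. Thus $T_j$ omits an archimedean place.

Apply Proposition \ref{prop:key} to this pointed curve over $F_j$, the set $T_j$, and the modulus $N\cdot j!$. We obtain an integer $d_j>1$. Let $F_j'$ be generated over $F_j$ by all algebraic numbers of degree at most $d_j[F_j:\Q]$ and height at most $j$. By Northcott's theorem, $F_j'$ is a number field. Let $Q_j$ be a point that the proposition gives for $F_j'$, and put
\[
F_{j+1}=F_j(Q_j),\qquad L=\bigcup_jF_j.
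\]

\emph{Integral largeness.} A pointed curve $(C,P)$ over $L$ is defined over $F_j$ for all large $j$, so it is used at infinitely many steps. At each of these steps $Q_j$ lies in $C(L)\cap(P+O_L^n)$. These points are distinct, since $Q_j$ is defined over $F_{j+1}$ but not over $F_j$.

\emph{Degrees.} We have $[F_{j+1}:F_j]=d_j\equiv1\pmod{N\cdot j!}$. Hence $[F_j:K]\equiv1\pmod N$, and every finite subextension of $L/K$ has degree prime to $N$. A prime $q$ does not divide $d_j$ for $j\geq q$. So $i_L(q)=\ord_q[F_q:\Q]$ is finite.

\emph{Splitting.} By the choice of the $T_j$, the real places of $K$ and the primes in $T$ split completely in $L$. For the same reason, the places of $F_p$ above a rational prime $p$ split completely in $L$. Here $F_p$ is the $p$-th field of the tower. So the local degrees of $L$ above $p$ are at most the degree of that field.

\emph{Heights.} We have $F_{j+1}\cap F_j'=F_j$, and every element of $F_{j+1}$ has degree at most $d_j[F_j:\Q]$. Hence every element of $F_{j+1}\setminus F_j$ has height greater than $j$. It follows that all elements of $L$ of height at most $j$ lie in $F_j$, and so there are only finitely many of them.

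\emph{Definability.} The field $L$ is not big, so $\Z$ is first-order definable in $O_L$ by Theorem \ref{thm:mrs}. The remaining assertion is Theorem \ref{thm:nomodel}(4).
\end{proof}

It was noted in \cite{MRS2} that no single polynomial defines $\Z$ over the rings of integers of all number fields. The tower shows that such a definition already fails in a much smaller family of fields.

\begin{corollary}\label{cor:uniform}
Main Theorem D holds.
\end{corollary}

\begin{proof}
Let $L$ be as in Theorem \ref{thm:tower}. The set of $t\in O_L$ for which $p(t,\bar y)=0$ is solvable in $O_L$ is infinite and Diophantine. By Theorem \ref{thm:nomodel}(1), it contains an element $t\notin K$. This element and a corresponding $\bar y$ lie in some $F_j$, and we take $M=F_j$.
\end{proof}

The second construction needs no enumeration of curves.

\begin{theorem}\label{thm:sylow}
Let $q$ be a rational prime. If every finite extension of $L$ has degree a power of $q$, then $L$ is integrally large. Every field $L_0$ is contained in such a field $L$ with $i_L(q)=i_{L_0}(q)$.
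\end{theorem}

\begin{proof}
Let $(C,P)$ be a pointed curve over $L$, defined over a number field $F\subset L$. Let $Z$ be a finite subset of $C(L)$, and let $F'$ be generated over $F$ by the coordinates of the points of $Z$ and of their conjugates over $F$. Proposition \ref{prop:key}, with $T=\emptyset$ and $N=q$, gives a point $Q$ of degree $d\equiv1\pmod q$ over $F$. No conjugate of $Q$ over $F$ lies in $Z$, because $d>1$ and $F(Q)$ is linearly disjoint from $F'$.

The pro-$q$ group $\Gal(\Qbar/L)$ permutes the $d$ conjugates of $Q$. Since $q\nmid d$, it fixes one of them, say $Q'$. The point $Q'-P$ is conjugate to $Q-P$, so it is integral. Thus $Q'$ is a point of $C(L)\cap(P+O_L^n)$ outside $Z$. This proves the first assertion.

For the second, let $L$ be the fixed field of a Sylow $q$-subgroup of $\Gal(\Qbar/L_0)$. The supernatural degree $[L:L_0]$ is prime to $q$, so the degree index at $q$ does not change.
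\end{proof}

Finally we show that our examples are typical. Let $\mathcal X_q$ be the set of fields $L\subset\Qbar$ with $i_L(q)=0$. It is a closed subset of the compact space $\{0,1\}^{\Qbar}$. A basis of neighborhoods of $L\in\mathcal X_q$ is given by the sets $\{L'\in\mathcal X_q:L'\cap M=L\cap M\}$, where $M$ runs through the finite Galois extensions of $\Q$.

\begin{theorem}\label{thm:generic}
The integrally large fields form a dense $G_\delta$ subset of $\mathcal X_q$.
\end{theorem}

\begin{proof}
Fix a pointed curve $(C,P)$ over $\Qbar$, with field of definition $F_0$, and an integer $k\geq1$. Let $\mathcal U$ be the set of $L\in\mathcal X_q$ such that either $F_0\not\subset L$, or $C(L)\cap(P+O_L^n)$ has at least $k$ elements. This set is open, and the integrally large fields form the intersection of the countably many sets of this kind. By Baire's theorem it is enough to show that $\mathcal U$ is dense.

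Let $L\in\mathcal X_q$, and let $M$ be a finite Galois extension of $\Q$ containing $F_0$. Put $M_0=L\cap M$. If $F_0\not\subset M_0$, then $L\in\mathcal U$. Otherwise, apply Proposition \ref{prop:key} $k$ times with $T=\emptyset$ and $N=q$. At step $j$ we work over $M_j$, take $F'=MM_j$, and put $M_{j+1}=M_j(Q)$.

Each step adds a new point of $C$ that differs from $P$ by an integral point. Each step also has degree prime to $q$ and leaves the intersection with $M$ unchanged. So $M_k\in\mathcal U$ and $M_k\cap M=L\cap M$.
\end{proof}

\section{Examples}\label{sec:examples}

Let $K$ be a number field of degree $s$ with exactly one complex place. Such fields exist for every $s\geq2$. In the tower of Theorem \ref{thm:tower} all real places of $K$ split completely, so in every $F_j$ the proportion of non-real embeddings is $2/s$. Thus for every $\varepsilon>0$ we obtain a field in which this proportion is below $\varepsilon$, every degree index is finite, and the Northcott property holds, but whose integers have no Diophantine model of $\Z$.

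The proportion cannot be made zero by this method. The circle $x^2+y^2=1$ has only four points over the ring of integers of any totally real field, since a non-zero algebraic integer cannot have all its conjugates of absolute value less than $1$. Hence no totally real field is integrally large, and the assumption on $K$ in Main Theorem A is needed for integral largeness. The field of all totally real numbers is large \cite{Pop}, so integral largeness is strictly stronger than largeness.

Every integrally large field is large. So by \cite{FP}, every non-zero abelian variety has infinite rank over it. This explains why our examples do not conflict with the results of \cite{Den}, \cite{Sh} and \cite{MRS1}.

Lemma \ref{le:fiber} can be seen explicitly on the curve $xy=(x-1)z=1$, whose integral points correspond to the solutions of the unit equation. Let $\eta=(1+\sqrt5)/2$, so that $\eta$ and $\eta-1$ are units. For $d\geq3$, the function $f=x(x-1)/(x-\eta)^d$ satisfies the assumptions of the lemma for each of the three coordinates. Its fiber over $1/c$ is given by
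\[
(x-\eta)^d-cx(x-1)=0.
\]
For every algebraic integer $c$, the left side is monic and takes unit values at $0$ and $1$. So all its roots solve the unit equation, and $d$ can be chosen in any residue class.

Lastly, let $L$ be the fixed field of a Sylow $q$-subgroup of $\Gal(\Qbar/\Q)$. Then $\Z$ is first-order definable in $O_L$, and it has no Diophantine model there. By the fixed point argument in the proof of Theorem \ref{thm:sylow}, an equation over $\Z$ is solvable in $O_L$ exactly when it is solvable in the integers of some number field of degree prime to $q$. We do not know whether this last problem is decidable.

\section{Appendix}

We collect two standard facts. The first is the form of Hilbert's irreducibility theorem that is compatible with strong approximation; compare \cite{Ek}.

\begin{lemma}\label{le:hilbert}
Let $h\colon X\to\PP^1$ be a non-constant morphism from a smooth projective geometrically irreducible curve over $F$. Let $F'/F$ be a finite extension, and let $S$ be a finite set of places of $F$. Then there are a finite set $S'$ of finite places, disjoint from $S$, and residue classes $U_w\subset O_F$ modulo $w$, for $w\in S'$, with the following property. For every $c\in\bigcap_{w\in S'}U_w$, the fiber $h^{-1}(c)$ is reduced and irreducible over $F'$.
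\end{lemma}

\begin{proof}
Let $\widetilde X\to\PP^1$ be the Galois closure of $h$ over $\Qbar$, with group $G$. We may enlarge $F'$. So assume that $F'/F$ is Galois, and that $\widetilde X$, its map to $X$ and the action of $G$ are defined over $F'$.

Modulo all but finitely many primes of $F'$, the cover $\widetilde X\to\PP^1$ reduces to a geometrically irreducible $G$-cover. By the Chebotarev theorem for function fields, if the residue field is large enough, then every conjugacy class of $G$ is the Frobenius class of an unbranched rational point of the affine line.

For each conjugacy class choose a different prime $w\notin S$ of $F$ that splits completely in $F'$ and has sufficiently large norm. Choose a prime of $F'$ above $w$, which has the same residue field as $w$. Let $U_w$ be the residue class of a point with the given Frobenius class.

If $c$ lies in all the $U_w$, then $c$ is not a branch point, and the image of $\Gal(\Qbar/F')$ in $G$ attached to the fiber over $c$ meets every conjugacy class. By Jordan's lemma this image is $G$. It therefore acts transitively on $h^{-1}(c)$.
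\end{proof}

\begin{lemma}\label{le:strata}
Let $V\subset\A^r\times\A^m\times\A^n$ be a constructible set defined over a field $L$ of characteristic zero. Then $V$ is a finite union of irreducible locally closed $L$-varieties $V_j$ on which the projections induce smooth morphisms $V_j\to W_j\to Z_j$, where $W_j\subset\A^{r+m}$ and $Z_j\subset\A^r$ are irreducible and locally closed.
\end{lemma}

\begin{proof}
We use induction on $\dim V$, and we may assume that $V$ is irreducible and locally closed. Let $W$ and $Z$ be the closures of its images in $\A^{r+m}$ and $\A^r$. By generic smoothness there is a dense open $W_1\subset W$ that is smooth over $Z$. For the same reason there is a dense open $V_1\subset V$ that maps into $W_1$ and is smooth over it. Take $Z_1=Z$, and apply the induction hypothesis to $V\setminus V_1$.
\end{proof}

\end{document}
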